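\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}
\newcommand{\Ex}{\mathbb E}

\begin{document}

\title[Random matrices and multichannel point scatterers]
{Products of random matrices and multichannel point scatterers:
invariant measures and the full Lyapunov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comtet, Texier and Tourigny found the invariant measures of some products
of random $2\times2$ matrices that describe a Schr\"odinger equation with
exponentially distributed point scatterers. We extend their solution to
any number $N$ of channels, in $\mathrm{Sp}(2N,\mathbb R)$ and
$\mathrm{SU}(N,N)$, and to a continuous family of distributions. At every
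real energy we obtain the invariant measure on each Grassmannian of
isotropic planes, and all $N$ positive Lyapunov exponents. The method also
gives the full Lyapunov spectrum for a real symmetric white-noise potential.
\end{abstract}

\maketitle

\section{Introduction}

The propagation of a wave along a disordered wire with $N$ channels is
described by a product of random $2N\times2N$ matrices. The product has $N$
positive Lyapunov exponents, and the reciprocal of the smallest is the
localisation length. Furstenberg's theory expresses these exponents in
terms of invariant measures, but it gives no means of finding the measures.

For $N=1$, Comtet, Texier and Tourigny \cite{CTT1} found the invariant
measure for delta, delta-prime and supersymmetric scatterers whose spacings
and strengths are exponentially distributed. The exponential law turns the
Frisch--Lloyd equation \cite{FL} into a first-order differential equation.
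We replace this reduction by an argument that works with matrices. It
shows that their examples belong to a solvable family with an arbitrary
number of channels and an arbitrary shape parameter. In this introduction
we fix the notation, state the main result and compare it with what is known.

\subsection{Products of symplectic and pseudo-unitary matrices}
\label{sec:general}

Let $\mathbb F=\mathbb R$ (and $\beta=1$) or $\mathbb F=\mathbb C$ (and
$\beta=2$). Let $G$ be the group of $2N\times2N$ matrices over $\mathbb F$
with $\det A=1$ and $A^\dagger JA=J$, where
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Thus $G$ is
$\mathrm{Sp}(2N,\mathbb R)$ or $\mathrm{SU}(N,N)$. We write $\Herm_n$ for
the hermitian $n\times n$ matrices over $\mathbb F$, identify scalars with
multiples of the identity, and set
\[
d_n:=1+\tfrac\beta2(n-1),\qquad d:=d_N .
\]
For independent $A_j\in G$ with common law $\mu$, put
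$\Pi_j:=A_j\cdots A_1$. The Lyapunov exponents are defined by
\[
\Gamma_n:=\gamma_1+\dots+\gamma_n
=\lim_{j\to\infty}j^{-1}\,\Ex\ln\|\wedge^n\Pi_j\|,\qquad 1\le n\le N .
\]

A \emph{frame} is a matrix $F=\binom PQ$ of rank $n$, with $N\times n$
blocks such that $Q^\dagger P=P^\dagger Q$. Its columns span an isotropic
$n$-plane. These planes form a compact manifold $\Lambda_n$ on which $G$
acts. Almost every plane has a frame
\begin{equation}\label{chart}
P=O\binom xy,\qquad Q=O\binom10,\qquad
x\in\Herm_n,\quad y\in\mathbb F^{(N-n)\times n},
\end{equation}
with $O$ orthogonal or unitary. Densities on $\Lambda_n$ will be taken with
respect to $dO\,dx\,dy$, where $dO$ is the Haar probability measure. For
$n=N$, $x$ is the Riccati matrix.

We use the following results of Guivarc'h--Raugi and Gol'dsheid--Margulis,
in the form given in \cite[Proposition 10.1 and Theorem 10.9]{BQ}. Suppose
that $\Ex\ln\|A\|<\infty$ and that the support of $\mu$ generates a
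Zariski-dense semigroup. Then each $\Lambda_n$ carries exactly one
$\mu$-invariant probability measure, and $\gamma_1>\dots>\gamma_N>0$.
Moreover, for every frame with $F^\dagger F=1$,
\begin{equation}\label{lln}
\frac1{2j}\ln\det\big(F^\dagger\Pi_j^\dagger\Pi_jF\big)\longrightarrow\Gamma_n
\end{equation}
almost surely, and also in $L^1$, uniformly in $F$.

\subsection{The products considered and the main result}
\label{sec:result}

Fix an energy $E\in\mathbb R$. If $E\le0$, put $\kappa=\sqrt{-E}$ and
$I=(\kappa,\infty)$. If $E>0$, put $\kappa=i\sqrt E$ and $I=\mathbb R$. Set
\[
\tau(t):=\int_t^\infty\frac{dz}{z^2+E},\qquad t\in I .
\]
Let $p$ be a real parameter. For hermitian $U$ and $V>0$, let $t_j$ be the
eigenvalues of $V^{-1}U$, and define
\begin{equation}\label{g}
g_s(U,V):=(\det V)^{-s}\prod_j(t_j^2+E)^{-s/2}e^{-p\tau(t_j)}
\end{equation}
if every $t_j$ lies in $I$, and $g_s(U,V):=0$ otherwise.

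The matrices in our products are $A=R(\Theta)B(W)$, with $\Theta$ and $W$
independent. The first factor describes free propagation:
\[
R(\Theta):=\exp\begin{pmatrix}0&-E\Theta\\ \Theta&0\end{pmatrix},
\qquad\Theta=\tau(C),
\]
where $C\in\Herm_N$ has density proportional to $g_{d+a}(C,1)$. For $E>0$
this is a Hua--Pickrell law \cite{BO}. We assume that $a>d-1$ and, if
$E\le0$, that $p>\kappa(a+d-2)$; the density is then integrable. The second
factor is a scatterer of one of two kinds.

\smallskip\noindent
\textbf{(D)} Here $\sigma=\pm1$, $q>0$ and
\[
B(W)=\begin{pmatrix}1&\sigma W\\0&1\end{pmatrix}.
\]
The matrix $W>0$ has the Wishart density, proportional to
$(\det W)^{a-d}e^{-q\tr W}$.

\smallskip\noindent
\textbf{(S)} Here $c\in\mathbb R$, $c^2+E\ne0$, $q>a+d-2$ and
\[
B(W)=\begin{pmatrix}e^W&0\\0&e^{-W}\end{pmatrix}
\begin{pmatrix}1&-c(1-e^{-2W})\\0&1\end{pmatrix}.
\]
The matrix $X=e^{-2W}$ has the beta density on $0<X<1$, proportional to
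$(\det X)^{(q-d-a)/2}\det(1-X)^{a-d}$.

\begin{theorem}\label{main}
Let $1\le n\le N$ and write $H=x^2+y^\dagger y+E$. The unique invariant
probability measure on $\Lambda_n$ has the density
\begin{equation}\label{fD}
f_n(x,y)=\frac1{Z_n}\int_{M>0}
\frac{e^{-q\tr M^{-1}H}}{(\det M)^{d+a}}\;g_{d-a}(x-\sigma M,1)\,dM
\end{equation}
in case \textup{(D)}, and
\begin{equation}\label{fS}
f_n(x,y)=\frac1{Z_n}\int_{M>0}
\frac{(\det M)^{(q-d-a)/2}\;g_{d-a}(x+cM,1+M)}
{\det\big(H+(c^2+E)M\big)^{(q+d+a)/2}}\,dM
\end{equation}
in case \textup{(S)}. Here $M\in\Herm_n$, and the integrand is zero
wherever $g_{d-a}$ vanishes. The normalisation constant $Z_n$ is finite.
With $Z_0:=1$ and all other parameters held fixed,
\begin{equation}\label{spectrum}
\gamma_n=\frac{\partial}{\partial a}\ln\frac{Z_n}{Z_{n-1}},
\qquad n=1,\dots,N .
\end{equation}
\end{theorem}

When $N=a=1$, $W$ is exponential with parameter $q$, and $\Theta$ is
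exponential with parameter $p$. For $E>0$, $\Theta$ is reduced modulo
$\pi/\sqrt E$, which affects only the sign of $A$. With
Example~\ref{ex:prime} below, this case covers all the products solved in
\cite[\S4]{CTT1}.

\subsection{Earlier work and the approach}

The one-channel theory goes back to \cite{FL,Ni} and was developed further
in \cite{CTT2,CLTT,CTT3}. For larger matrices, the classical exact spectra
\cite{Ne,Fo} concern products whose invariant measure is uniform. There are
also matrix continued fractions with generalised inverse Gaussian laws
\cite{Be}, and related identities for Kummer matrices \cite{Ko}. These
correspond to the case $n=N$, $E\le0$, $\sigma=1$ of \eqref{fD}, which does
not separate the individual exponents.

The closest results are recent and concern the multichannel equation with
a Gaussian white-noise potential. Fyodorov and Le Doussal \cite{FLD} found
the stationary law of the Riccati matrix for $\beta=2$, and Fyodorov
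\cite{Fy} found it for $\beta=1,2,4$. Grabsch \cite{Gr} then obtained all
the Lyapunov exponents for $\beta=2$, by working with the blocks $x$ and
$y$, and left the other symmetry classes open. These works solve
Fokker--Planck equations. Theorem~\ref{main} concerns matrices that are not
close to the identity, so that the equation for the invariant measure is
an integral equation. To our knowledge, it is the first determination of
the invariant measures and of the whole spectrum for multichannel point
scatterers with a non-uniform invariant measure. In \S\ref{sec:noise} we
also settle the case $\beta=1$ of Grabsch's problem.

Our approach is to attach to the frame a positive matrix $M$ that adds up
the effect of the scatterers met so far. The joint law of the plane and of
$M$ turns out to be elementary. There are two precedents for this idea. An
auxiliary positive matrix appears in the white-noise formulae of
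\cite{Fy,Gr}. Marklof, Tourigny and Wo{\l}owski \cite{MTW} obtained an
elementary density for a scalar continued fraction by making its variable
complex, and they too wrote the Lyapunov exponent as a derivative with
respect to a shape parameter.

\subsection{Outline of the paper}
The scatterers are described in \S\ref{sec:scatterers}. In
\S\ref{sec:model} we introduce the enlarged Markov chain and compute the
effect of free propagation. The effect of the scatterers is computed in
\S\ref{sec:measures}, where we prove Theorem~\ref{main} and discuss special
cases. White noise is treated in \S\ref{sec:noise}, and
\S\ref{sec:conclusion} contains concluding remarks. The appendix verifies
the Zariski density and the finiteness of $Z_n$.

\section{Multichannel point scatterers}
\label{sec:scatterers}

The blocks $P$ and $Q$ list the derivatives and the values of $n$ solutions
of $-\psi''=E\psi$, with $\psi\in\mathbb F^N$. A point scatterer is a
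boundary condition $F\mapsto BF$. We let it act also on a matrix
$M\in\Herm_n$:
\begin{equation}\label{jump}
(F,M)\longmapsto(BF,\;M+Q^\dagger\Delta Q),
\end{equation}
where $\Delta>0$ is specified below. A change of basis
$r\in\mathrm{GL}(n,\mathbb F)$ acts by $(F,M)\mapsto(Fr,r^\dagger Mr)$. We put
\[
H:=P^\dagger P+EQ^\dagger Q .
\]
For each scatterer we define two matrices $U$ and $V$ that are conserved by
\eqref{jump}, a matrix $\widehat M$, and a weight $\varphi_s$.

\begin{example}
Case (D) is the delta scatterer. We take $\Delta=W$ and
\begin{gather*}
U=Q^\dagger P-\sigma M,\qquad V=Q^\dagger Q,\qquad\widehat M=M,\\
\varphi_s=(\det M)^{-s}e^{-q\tr M^{-1}H}.
\end{gather*}
\end{example}

\begin{example}
Case (S) with $c=0$ is the supersymmetric scatterer. For $c\ne0$ it is a
``double impurity'' in the sense of \cite{CTT1}, whose two strengths are
functions of one another. It multiplies $Q$ by $e^{-W}$ and $P_c:=P-cQ$ by
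$e^W$. We take $\Delta=1-e^{-2W}$ and
\begin{gather*}
U=Q^\dagger P+cM,\qquad V=Q^\dagger Q+M,\qquad\widehat M=H+(c^2+E)M,\\
\varphi_s=(\det M)^{(q-s)/2}(\det\widehat M)^{-(q+s)/2}.
\end{gather*}
Note that $U=Q^\dagger P_c+cV$. In a basis where $V=1$, substituting
$P=P_c+cQ$ gives
\begin{equation}\label{hat}
\widehat M=U^2+E+P_c^\dagger(1-QQ^\dagger)P_c .
\end{equation}
In that basis, $M>0$ is equivalent to $QQ^\dagger<1$. Hence $\widehat M>0$
whenever $M>0$ and $g_s(U,V)\ne0$.
\end{example}

\begin{example}\label{ex:prime}
For $E\ne0$, the map $(P,Q)\mapsto(-EQ,P)$ preserves isotropy and commutes
with $R(\Theta)$. It turns the delta-prime scatterer $Q\mapsto Q\pm WP$
into the delta scatterer of strength $\mp EW$. It also reverses the sign of
$W$ in the supersymmetric scatterer. These cases therefore follow from
Theorem~\ref{main} by a change of variables.
\end{example}

\section{A multichannel Kronig--Penney model with disorder}
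\label{sec:model}

\subsection{The enlarged Markov chain}

Put $S(\theta):=\sinh(\kappa\theta)/\kappa$, which is read as $\theta$ when
$E=0$. The eigenvectors of $\Theta$ are uniformly distributed, and its
eigenvalues have a density proportional to
\[
\prod_je^{-p\theta_j}S(\theta_j)^{a-d}\prod_{i<j}|S(\theta_i-\theta_j)|^\beta .
\]
So $R(\Theta)$ describes $N$ parallel wires of lengths $\theta_j$, placed
between two junctions that mix the channels.

One step of our chain consists of \eqref{jump} followed by
$(F,M)\mapsto(R(\Theta)F,M)$. Its states are the pairs $(F,M)$ modulo
changes of basis. Let $\mathcal O$ be the open set of states where $Q$ has
rank $n$, $M>0$ and, if $E\le0$, $U>\kappa V$. Define
\begin{equation}\label{rho}
\rho:=\varphi_{d+a}\,g_{d-a}(U,V),\qquad
\rho^*:=\varphi_{d-a}\,g_{d+a}(U,V)
\end{equation}
on $\mathcal O$, and extend both functions by zero. We shall show that the
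scatterer maps $\rho$ to $\rho^*$, and that free propagation maps $\rho^*$
back to $\rho$. With
\[
D_1:=\det M\det\widehat M,\qquad D_2:=\det(U+\kappa V)\det(U-\kappa V),
\]
we have, on $\mathcal O$,
\begin{equation}\label{shift}
\varphi_{s+t}=D_1^{-t/2}\varphi_s,\qquad g_{s+t}=D_2^{-t/2}g_s .
\end{equation}

The reference measure is $\delta(Q^\dagger P-P^\dagger Q)\,dP\,dQ\,dM$. It
is preserved by $G$, and hence by both halves of the step. A change of
basis multiplies it by $|\det r|$ to the power
\[
2\beta N-2(\beta n-d_n)+2d_n=4d .
\]
The three terms come from $dP\,dQ$, the delta function and $dM$. The same
change of basis multiplies $\rho$ and $\rho^*$ by $|\det r|^{-4d}$. Dividing
by the Haar measure of $\mathrm{GL}(n,\mathbb F)$, we obtain two measures
on the state space, still denoted by $\rho$ and $\rho^*$. In the
coordinates \eqref{chart}, the delta function only forces $x$ to be
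hermitian, and the measures are $\rho\,dO\,dx\,dy\,dM$ and
$\rho^*dO\,dx\,dy\,dM$. Thus \eqref{fD} and \eqref{fS} are the normalised
marginals of $\rho$.

Because the reference measure is preserved, the image of a density under
either half of the step is its average over the inverse maps. A tilde will
denote the value of a quantity after such an inverse map.

\subsection{Free propagation}

Put $\ell_\pm:=P\pm\kappa Q$ and $\ell_\pm^*:=P^\dagger\pm\kappa Q^\dagger$. Then
\[
L_\pm:=U\pm\kappa V=Q^\dagger\ell_\pm+c_\pm M,
\]
where $c_\pm=-\sigma$ in case (D) and $c_\pm=c\pm\kappa$ in case (S). Free
propagation conserves $H=\ell_\mp^*\ell_\pm$, and hence $D_1$ and
$\varphi_s$. Under $R(\Theta)^{-1}$,
\[
\widetilde\ell_\pm=e^{\mp\kappa\Theta}\ell_\pm,\qquad
\widetilde Q=S(\Theta)(CQ-P).
\]
Since $S(\Theta)e^{\mp\kappa\Theta}=(C\pm\kappa)^{-1}$, it follows that
\begin{equation}\label{Ltilde}
\widetilde L_\pm=L_\pm-\ell_\pm^*(C\pm\kappa)^{-1}\ell_\pm .
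\end{equation}

\begin{lemma}\label{free}
For $E\ne0$, free propagation maps $\rho^*$ to $\rho$. For $E=0$, the image
of $\rho^*$ is at most $\rho$.
\end{lemma}

\begin{proof}
Let $E\ne0$ and write $g=g_{d+a}$. If $E<0$, then $\widetilde L_-\le L_-$
by \eqref{Ltilde}. So, up to a null set, the image of $\rho^*$ vanishes
outside $\mathcal O$. By \eqref{shift}, it remains to prove that on $\mathcal O$
\begin{equation}\label{goal}
\Ex\,g(\widetilde U,\widetilde V)=(D_2/D_1)^a\,g(U,V).
\end{equation}
Choose a basis where $M=1$, and set
\[
C_\pm:=\mp\kappa+\ell_\pm L_\pm^{-1}\ell_\pm^*,\qquad
C_0:=\frac{C_-+C_+}2,\qquad Y:=\frac{C_--C_+}{2\kappa}.
\]
Both $C_0$ and $Y$ lie in $\Herm_N$, since $C_-=C_+^\dagger$ when $E>0$.

\emph{The determinant of $Y$.} Let $\eta=H/(2\kappa)$. The identity
$\ell_\pm^*\ell_\pm=H\pm2\kappa Q^\dagger\ell_\pm$ gives
\begin{equation}\label{blocks}
L_-+\frac{\ell_-^*\ell_-}{2\kappa}=c_-+\eta,\qquad
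L_+-\frac{\ell_+^*\ell_+}{2\kappa}=c_+-\eta .
\end{equation}
Apply the rule $\det(1+uv)=\det(1+vu)$ to $Y$, with $u=(\ell_-,\ell_+)$.
We obtain
\begin{equation}\label{detY}
D_2\det Y=\det\begin{pmatrix}c_-+\eta&\eta\\-\eta&c_+-\eta\end{pmatrix}
=\det\big(c_+c_-+(c_+-c_-)\eta\big)=\det\widehat M=D_1 .
\end{equation}

\emph{The positivity of $Y$.} If $E>0$, replace $F$ by $tF$ with
$0\le t\le1$. The matrices $L_\pm$ stay invertible and $\widehat M$ stays
positive, so $\det Y$ never vanishes. As $Y=1$ at $t=0$, we have $Y>0$.

If $E<0$, then $L_+>L_->0$, and so $c_-+\eta>0$ by \eqref{blocks}. Put
$Y_0=1+\ell_-L_-^{-1}\ell_-^*/(2\kappa)>0$. Its inverse is
$1-\ell_-(c_-+\eta)^{-1}\ell_-^*/(2\kappa)$. By Schur's criterion, $Y>0$ is
equivalent to the positivity of
\[
L_+-\frac{\ell_+^*Y_0^{-1}\ell_+}{2\kappa}
=c_+-\eta+\eta^2(c_-+\eta)^{-1}=(c_-+\eta)^{-1}\widehat M .
\]
This is a product of commuting positive matrices.

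\emph{The average.} Equation \eqref{Ltilde} gives
\begin{equation}\label{schur}
\det\widetilde L_\pm\,\det(C\pm\kappa)=\det L_\pm\,\det(C-C_0\pm\kappa Y).
\end{equation}
Now $\tau(t)=(2\kappa)^{-1}\ln\frac{t+\kappa}{t-\kappa}$. Hence, where it is
not zero,
\[
g(U,V)=(\det L_-)^{-\frac{d+a}2+\frac p{2\kappa}}\,
(\det L_+)^{-\frac{d+a}2-\frac p{2\kappa}},
\]
with $\ln\det L_\pm=\tr\ln L_\pm$. We deduce that, for almost every $C$,
\begin{equation}\label{exchange}
g(\widetilde U,\widetilde V)\,g(C,1)=g(U,V)\,g(C-C_0,Y).
\end{equation}

The supports and the branches in \eqref{exchange} need checking. For $E<0$
the supports agree: by Schur's criterion, $C>\kappa$ and $\widetilde L_->0$
hold together exactly when $C>C_-$. For $E>0$, \eqref{schur} shows that
$\widetilde L_+$ is invertible for every $C$. Its eigenvalues lie in the
closed upper half-plane, so their arguments, taken in $[0,\pi]$, vary
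continuously with $C$. The logarithms of the two sides of \eqref{schur}
therefore differ by a constant. Letting $C\to+\infty$ through scalars shows
that the constant is zero.

Finally, the substitution $C=C_0+Y^{1/2}C'Y^{1/2}$ has Jacobian
$(\det Y)^d$, so that
\[
\int g(C-C_0,Y)\,dC=(\det Y)^{-a}\int g(C',1)\,dC' .
\]
Together with \eqref{detY} and \eqref{exchange}, this proves \eqref{goal}.

For $E=0$, let $E\uparrow0$ in \eqref{goal}. The normalisation constant of
the law of $C$ is $(2\kappa)^{-Na}\mathrm B(a,\frac{d-a}2+\frac p{2\kappa})$,
where $\mathrm B$ is the beta function of the cone \cite[Chapter VII]{FK}.
By Stirling's formula it tends to its value at $E=0$. Fatou's lemma then
gives \eqref{goal} with ``$\le$'' in place of equality.
\end{proof}

\section{The explicit invariant measures}
\label{sec:measures}

\subsection{Delta scatterers}

\begin{lemma}\label{delta}
In case \textup{(D)}, the scatterer maps $\rho$ to $\rho^*$.
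\end{lemma}

\begin{proof}
Use the coordinates \eqref{chart}. The scatterer does not change $Q$, and
$O^\dagger WO$ has the law of $W$, so we may take $O=1$. Then $U=x-\sigma M$
is fixed, and
\[
(M,y)\longmapsto(M+W_{11},\;y+\sigma W_{21}).
\]
Put $D=U^2+E$. In the variables $(U,M,y)$,
\begin{multline}\label{factor}
\rho=g_{d-a}(U,1)\,e^{-2\sigma q\tr U}
\Big[(\det M)^{-a-d_n}e^{-q\tr(M+DM^{-1})}\Big]\\
\times\Big[(\det M)^{-\beta(N-n)/2}e^{-q\tr yM^{-1}y^\dagger}\Big].
\end{multline}
The same formula with $-a$ in place of $a$ gives $\rho^*$.

Up to a constant, the last bracket is a centred Gaussian density in $y$,
whose covariance is linear in $M$. By the block decomposition of the
Wishart law, $W_{11}$ has density proportional to
$(\det W_{11})^{a-d_n}e^{-q\tr W_{11}}$. Given $W_{11}$, the block $W_{21}$
has that same Gaussian density, with $W_{11}$ in place of $M$. Covariances
add, so the last bracket keeps its form.

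For the first bracket we use the convolution identity that underlies
\cite{LS,Be}, and we recall its proof. For positive $A$ and $A'$, let
\[
\mathcal K_s(A,A'):=\int_{M>0}(\det M)^{s-d_n}e^{-\tr(AM+A'M^{-1})}\,dM .
\]
Inverting $M$ gives $\mathcal K_{-a}(A,A')=\mathcal K_a(A',A)$. Rescaling
$M$ shows that $(\det A)^a\mathcal K_a(A,A')$ depends only on the spectrum
of $AA'$. Hence, for $\Xi\ge0$,
\[
\det(1+\Xi/q)^{-a}\,\mathcal K_{-a}(q+\Xi,qD)
=(\det D)^{-a}\,\mathcal K_a(q+\Xi,qD).
\]
The left-hand side is the Laplace transform of the first bracket convolved
with the law of $W_{11}$. So the convolution replaces $-a$ by $a$ in that
bracket and multiplies it by $(\det D)^{-a}$. This factor turns $g_{d-a}$
into $g_{d+a}$.
\end{proof}

\subsection{Supersymmetric scatterers and double impurities}

\begin{lemma}\label{susy}
In case \textup{(S)}, the scatterer maps $\rho$ to $\rho^*$.
\end{lemma}

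\begin{proof}
Put $b=(q+d-a)/2$, so that $X$ has density proportional to
$(\det X)^{b-d}\det(1-X)^{a-d}$. We need the classical identity
\begin{equation}\label{euler}
\Ex\det(1+X\Xi)^{-a-b}=\det(1+\Xi)^{-b},\qquad\Xi\ge0 .
\end{equation}
To prove it, write $X=(1+X')^{-1}$. The expectation becomes a multiple of
$\int_{X'>0}(\det X')^{a-d}\det(1+\Xi+X')^{-a-b}dX'$, and it suffices to
rescale $X'$.

The matrices $U$ and $V$ are conserved. So we may assume that
$g_{d-a}(U,V)\ne0$, and choose a basis where $V=1$. Put $D=U^2+E>0$. Under
the inverse scatterer, $M$ becomes $1-Q^\dagger X^{-1}Q$. This matrix is
positive exactly when $X>QQ^\dagger$, and its determinant is
$\det(X-QQ^\dagger)/\det X$. By \eqref{hat}, $\widehat M$ becomes
$D+P_c^\dagger(X-QQ^\dagger)P_c$. The powers of $\det X$ cancel, and
\[
\Ex\,\widetilde\varphi_{d+a}=\frac1{\mathrm B(a,b)}\int_{QQ^\dagger<X<1}
\frac{\det(X-QQ^\dagger)^{b-d}\det(1-X)^{a-d}}
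{\det\big(D+P_c^\dagger(X-QQ^\dagger)P_c\big)^{a+b}}\,dX .
\]
This vanishes unless $M>0$. If $M>0$, put $\Sigma=(1-QQ^\dagger)^{1/2}$, so
that $\det\Sigma^2=\det M$. Substitute $X=QQ^\dagger+\Sigma X_0\Sigma$, and
apply \eqref{euler} with $\Xi=\Sigma P_cD^{-1}P_c^\dagger\Sigma$. Since
$\det D\,\det(1+\Xi)=\det\widehat M$, we find
\[
\Ex\,\widetilde\varphi_{d+a}
=(\det M)^{a+b-d}(\det\widehat M)^{-b}(\det D)^{-a}=D_2^{-a}\varphi_{d-a}.
\]
Multiplying by $g_{d-a}(U,V)$ and using \eqref{shift} completes the proof.
\end{proof}

\subsection{Calculation of the Lyapunov exponents}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas \ref{free}--\ref{susy}, the image of $\rho$ after one step is at
most $\rho$. Lemma~\ref{finite} in the appendix shows that the total mass
$Z_n$ is finite. A Markov step preserves mass, so $\rho$ is invariant, also
when $E=0$. The motion of the plane does not depend on $M$. Hence the
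marginal $f_n$ is $\mu$-invariant, and it is unique by \S\ref{sec:general}
and Lemma~\ref{dense}.

By \eqref{shift},
\[
\rho=\varphi_d\,g_d\,(D_2/D_1)^{a/2},\qquad
\rho^*=\varphi_d\,g_d\,(D_1/D_2)^{a/2},
\]
and $\varphi_dg_d$ does not depend on $a$. Both measures have the finite
mass $Z_n$ for all $a$ in an open interval. We may therefore differentiate
under the integral sign. This shows that $\ln(D_1/D_2)$ is integrable, and
that its normalised averages are
\[
\langle\ln(D_1/D_2)\rangle_{\rho^*}=2\,\partial_a\ln Z_n,\qquad
\langle\ln(D_1/D_2)\rangle_{\rho}=-2\,\partial_a\ln Z_n .
\]

Start the chain from $\rho/Z_n$ and follow $(F_j,M_j)$ without changing the
basis. Free propagation conserves $D_1$, and the scatterer conserves $D_2$.
So the increment of $\ln D_1$ in one step equals the increment of
$\ln(D_1/D_2)$ across the scatterer, and its mean is
$4\,\partial_a\ln Z_n$. By the ergodic theorem, $j^{-1}\ln D_1(F_j,M_j)$
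converges to a random variable with this mean.

On the other hand, $\ln D_1-2\ln\det F^\dagger F$ does not depend on the
basis, so its values form a stationary sequence. After division by $j$ it
tends to zero in probability. By \eqref{lln}, the limit above is
$4\Gamma_n$. Hence $\Gamma_n=\partial_a\ln Z_n$, which is \eqref{spectrum}.
\end{proof}

\subsection{Special cases}

In case (D), we can integrate \eqref{factor} over $y$ and $M$. Up to a
factor independent of $a$, the result is
\begin{equation}\label{Zbessel}
Z_n=\int_{\Herm_n}g_d(U,1)\,e^{-2\sigma q\tr U}\,
\mathcal K_a\big(q\sqrt{U^2+E},\,q\sqrt{U^2+E}\big)\,dU .
\end{equation}
The function $\mathcal K_a$ is Herz's Bessel function of matrix argument
\cite{He}. The number of channels enters \eqref{Zbessel} only through $d$.
In particular, for every $N$, the largest exponent is given by a single
quadrature:
\begin{equation}\label{top}
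\gamma_1=\frac{\partial}{\partial a}\ln\int_I
\frac{e^{-p\tau(u)-2\sigma qu}}{(u^2+E)^{d/2}}\,
K_a\big(2q\sqrt{u^2+E}\big)\,du .
\end{equation}
As a check, take $N=\sigma=1$, $E=0$ and $p=q$. By Macdonald's product
formula, the integral is then $2K_a(2q)^2$. So
$\gamma_1=2\,\partial_a\ln K_a(2q)$, which is the known value for two steps
of the Letac--Seshadri continued fraction \cite{MTW}.

Next take $n=N$ and $E>0$ in \eqref{fD}, and substitute
$S=H^{1/2}M^{-1}H^{1/2}$. We have $(\det M)^{-2d}dM=(\det H)^{-d}dS$ and
\[
\det(x-\sigma M+\kappa)
=(-\sigma)^N\det M\;\frac{\det(x-\sigma S-\kappa)}{\det(x-\kappa)} .
\]
The Riccati matrix therefore has the density
\[
f_N(x)\propto g_{d+a}(x,1)\int_{S>0}\frac{e^{-q\tr S}}{g_{a-d}(x-\sigma S,1)}\,dS .
\]
For $N=a=1$, this is the formula of \cite[\S4.1]{CTT1}. Similarly, take
$N=a=E=1$ and $c=0$ in \eqref{fS}. The substitution $t=M/(1+x^2+M)$ gives
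\[
f_1(x)\propto\frac{e^{p\arctan x}}{1+x^2}
\int_0^1t^{q/2-1}e^{-p\arctan(tx)}\,dt ,
\]
which is the formula of \cite[\S4.3]{CTT1}.

\section{Extension to white noise}
\label{sec:noise}

Consider $-\psi''+\mathcal W\psi=E\psi$, where $\mathcal W$ is the
derivative of a Brownian motion in $\Herm_N$. Its generator is $T$ times
the Laplacian of the metric $\tr X^2$. For $\beta=2$, the formulae below are
due to Grabsch \cite{Gr}. For $n=N$, the density is that of \cite{FLD,Fy}.
The case $\beta=1$, $n<N$ appears to be new.

\begin{theorem}
For $\beta=1,2$, the unique invariant density on $\Lambda_n$ is proportional to
\begin{equation}\label{fnoise}
\int_{S>0}(\det S)^{\beta(N-n)}
\exp\Big\{-\frac1T\tr\Big[S(x^2+y^\dagger y+E)-xS^2+\frac{S^3}3\Big]\Big\}\,dS .
\end{equation}
The Lyapunov exponents per unit length satisfy
$\Gamma_n=-\frac T2\,\partial_E\ln\mathcal Z_n$, where
\[
\mathcal Z_n=\int_{\mathbb R_+^n}
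\prod_{i<j}\frac{|s_i-s_j|^\beta}{(s_i+s_j)^{\beta/2}}
\prod_is_i^{(\beta(N-n)-1)/2}e^{-(Es_i+s_i^3/12)/T}\,ds .
\]
\end{theorem}

\begin{proof}
Write $U=Q^\dagger P$ and $V=Q^\dagger Q$, and let $M$ grow at the rate $V$.
The generator of $(F,M)$ is
$\mathcal L=T\sum_\alpha\mathcal D_\alpha^2+\mathcal D_0$. Here
$\mathcal D_\alpha$ is the vector field $\dot P=e_\alpha Q$, for an
orthonormal basis $(e_\alpha)$ of $\Herm_N$, and $\mathcal D_0$ is the field
$(\dot P,\dot Q,\dot M)=(-EQ,P,V)$. All these fields preserve the reference
measure of \S\ref{sec:model}. On $M>0$, put
\[
\rho=(\det M)^{-2d}e^{-\Phi/T},\qquad
\Phi=\tr\big[M^{-1}H-M^{-1}UM^{-1}V+\tfrac13(M^{-1}V)^3\big].
\]
With $S=M^{-1}$, the marginal of $\rho$ is \eqref{fnoise}. The integrals over
$x$ and $y$ are Gaussian, and they show that the mass of $\rho$ is
$\mathcal Z_n$, up to a factor independent of $E$.

In a basis where $M=1$, we have $\mathcal D_\alpha\Phi=\tr e_\alpha\Xi$,
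with $\Xi=QP^\dagger+PQ^\dagger-QVQ^\dagger$. Since
$\sum_\alpha e_\alpha^2=d$, we also have
$\sum_\alpha\mathcal D_\alpha^2\Phi=2d\tr V$. Along $\mathcal D_0$,
$\dot H=0$, $\dot U=P^\dagger P-EV$ and $\dot V=2U$, so that
\[
-\mathcal D_0\Phi=\tr\big[2U^2+2P^\dagger PV-4UV^2+V^4\big]=\tr\Xi^2 .
\]
Therefore
\[
\frac{T\sum_\alpha\mathcal D_\alpha^2\rho-\mathcal D_0\rho}{\rho}
=\frac{\tr\Xi^2+\mathcal D_0\Phi}T-\sum_\alpha\mathcal D_\alpha^2\Phi+2d\tr V=0 .
\]
Hence $\int\mathcal L\chi\,d\rho=0$ for every smooth, compactly supported
function $\chi$ of the state.

We extend this identity to the case where $\chi$ is a smooth function on
$\Lambda_n$, or $\chi=\ln\det M-\ln\det F^\dagger F$. The function
\[
w=\ln\tr\big[M^{-1}F^\dagger F+M(F^\dagger F)^{-1}\big]
\]
is proper on the set of states with $M>0$, and $\chi=O(1+w)$. The first and
second derivatives of $w$ and $\chi$ along $\mathcal D_\alpha$ are bounded.
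Their derivatives along $\mathcal D_0$ are $O(1+\tr M^{-1}V)$, and this
bound is integrable. Multiply $\chi$ by a smooth cut-off function of $w/t$.
The resulting error in $\mathcal L\chi$ is $O(1+\tr M^{-1}V)$ and vanishes
where $w<t$. Dominated convergence, as $t\to\infty$, proves the extension.

The first choice of $\chi$ shows that \eqref{fnoise} is infinitesimally
invariant. It is then invariant, because the semigroup preserves smooth
functions on the compact manifold $\Lambda_n$. Uniqueness follows from
\S\ref{sec:general} and Lemma~\ref{dense}. The second choice, together with
It\^o's formula and \eqref{lln}, gives
\[
2\Gamma_n=\langle\mathcal L\ln\det F^\dagger F\rangle_\rho
=\langle\tr M^{-1}V\rangle_\rho=-T\,\partial_E\ln\mathcal Z_n .\qedhere
\]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have extended the invariant measures of \cite{CTT1} to any number of
real or complex channels, to every shape parameter $a>d-1$, and to a family
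of double impurities. All the Lyapunov exponents follow from the
normalisation constants.

The solution has some limitations. The channels are mixed isotropically,
and the spacings and the strengths must share the parameter $a$. Except
when $N=a=1$, the solvable law of the lengths is tied to the energy, so the
theorem does not give the density of states of a fixed operator. The double
impurity with two \emph{independent} strengths \cite[\S5.1]{CTT1} is not
solved here.

\appendix

\section{Zariski density and finiteness of the mass}

\begin{lemma}\label{dense}
The hypotheses of \S\ref{sec:general} hold for the products of
\S\ref{sec:result}, and for the transfer matrix over unit length of
\S\ref{sec:noise}.
\end{lemma}

\begin{proof}
The logarithmic moment is finite because $\Theta$ and $W$ have finite
means. The Zariski closure of a semigroup in $G$ is a group, and here it
contains $R(\Theta)$ and $B(W)$ for all small positive $\Theta$ and $W$. Its
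Lie algebra thus contains $\epsilon_1\otimes\Herm_N$ and
$\epsilon_2\otimes\Herm_N$, where $\epsilon_1$ and $\epsilon_2$ are the
generators of $R$ and $B$ for $N=1$. These two matrices have no common
eigenvector; in case (S) this is the condition $c^2+E\ne0$. So they
generate $\mathfrak{sl}(2,\mathbb R)$. Taking brackets with
$\epsilon_i\otimes1$, we obtain $\mathfrak{sl}(2,\mathbb R)\otimes\Herm_N$.
This space contains both off-diagonal blocks, which generate the Lie
algebra of $G$.

For white noise, the transfer matrix solves a linear stochastic equation
and has moments of all orders. By the support theorem, the support of its
law contains $R(t)B(W)R(1-t)$ for $0\le t\le1$ and every $W\in\Herm_N$, with
$B$ as in case (D). The closure therefore contains the groups
$R(t)B(\Herm_N)R(-t)$, whose Lie algebras span
$\mathfrak{sl}(2,\mathbb R)\otimes\Herm_N$.
\end{proof}

\begin{lemma}\label{finite}
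The measure $\rho$ defined by \eqref{rho} is finite.
\end{lemma}

\begin{proof}
We use the fact that one step maps $\rho$ to a measure that is at most
$\rho$. Let $\mathcal C\supset\mathcal O$ be the closed set of states where
$M\ge0$ and, if $E\le0$, $U\ge\kappa V$. By \eqref{jump} and
\eqref{Ltilde}, the chain stays in $\mathcal C$. Let $m$ be the largest
eigenvalue of $(F^\dagger F)^{-1}M$.

\emph{Step 1: from any state of $\mathcal C$, the chain is almost surely in
$\mathcal O$ after two steps.} Free propagation replaces $Q$ by
$S(\Theta)(CQ+P)$. Some maximal minor of $CQ+P$ is a non-zero polynomial in
$C$, because $(P+iQ)^\dagger(P+iQ)=F^\dagger F>0$. So $Q$ has rank $n$
almost surely after each propagation, and the second scatterer makes $M>0$.

If $E\le0$, that scatterer replaces $\ell_-$ by $\ell_-+\sigma WQ$ in case
(D), and by $e^W(P_c+(c-\kappa)XQ)$ in case (S). As $Q$ has rank $n$ and
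$c\ne\kappa$, the same polynomial argument shows that the new $\ell_-$ has
rank $n$ almost surely. By \eqref{Ltilde}, the second propagation then
makes $U>\kappa V$.

\emph{Step 2: $\rho\{m\le m_*\}<\infty$ for every $m_*$.} Exhaust
$\mathcal O$ by increasing open sets $\mathcal O_l$ with compact closure in
$\mathcal O$. Each has finite measure, since the density is continuous on
$\mathcal O$. The probability of being in $\mathcal O_l$ after two steps is
lower semicontinuous in the starting point, and it increases to $1$. On the
compact set $\mathcal C\cap\{m\le m_*\}$ it therefore exceeds $1/2$ for some
$l$. Hence $\rho\{m\le m_*\}\le2\rho(\mathcal O_l)$.

\emph{Step 3: the chain spends a positive fraction of its time in such a
set.} Let $\xi$ be the initial plane, and let $s$ be the smallest singular
value of $\Pi_j$ restricted to $\xi$. Then
\[
s\ge\|\wedge^n(\Pi_j|_\xi)\|\,\big/\,\|\wedge^{n-1}\Pi_j\| .
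\]
By \eqref{lln} and $\gamma_n>0$, we can fix $j$ so that $\Ex\ln s\ge1$ for
every $\xi$. From \eqref{jump},
\[
m_j\le\frac{m_0}{s^2}+\zeta,\qquad
\zeta:=\sum_{i=1}^j\|\Delta_i\|\,\|(A_j\cdots A_i)^{-1}\|^2,
\]
and $\Ex\ln(1+\zeta)<\infty$. Consequently,
\[
\Ex\ln\frac{1+m_j}{1+m_0}\le-2+
\Ex\ln\Big(1+\frac{\|\Pi_j\|^2(1+\zeta)}{1+m_0}\Big)
\le-1+b_*\mathbf 1_{\{m_0\le m_*\}}
\]
for suitable constants $b_*$ and $m_*$. Summing over successive blocks of
$j$ steps gives
\[
\liminf_{l\to\infty}\frac1l\sum_{i<l}\mathbb P(m_{ij}\le m_*)\ge\frac1{b_*}
\]
from every starting point. Integrate this with respect to $\rho$. Since the
image of $\rho$ after any number of steps is at most $\rho$, Fatou's lemma
yields $Z_n\le b_*\,\rho\{m\le m_*\}<\infty$.
\end{proof}

\end{document}
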